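\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\MM}{\mathfrak M}
\newcommand{\ep}{\varepsilon}
\newcommand{\odd}{{\rm odd}}

\title[Local $L^p$-regularity of Riemann's series]{Local $L^p$-regularity of Riemann's Fourier series\\ and of its twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the series $F_{s,y}(x)=\sum_{n\ge1}e^{2i\pi(n^2x+ny)}/n^s$ for $s>1/2$ and $y\in\R$. For every $p\ge1$ with $1/p>(1-s)/2$, we compute its $L^p$-exponent at every real point, and its whole multifractal spectrum. When $y=0$, this covers all the pairs $(s,p)$ for which the series belongs to $L^p$, and proves a conjecture of Seuret and Ubis on negative $L^2$-exponents. When $y$ is irrational, the spectrum depends on the irrationality exponent of $y$, and in general it is not the one suggested by Banica, Eceizabarrena, Nahmod and Vega. We also characterize the irrational points where $F_{s,0}$ converges, for $1/2<s<1$.
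\end{abstract}

\maketitle

\section{Introduction}

It took more than a century to understand the regularity of the function
\[
\sum_{n=1}^{+\infty}\frac{\sin(2\pi n^2x)}{n^2}
\]
attributed to Riemann. Hardy \cite{Hardy} showed that it has no derivative at irrational points, Gerver \cite{Gerver} found rational points where it has one, and Jaffard \cite{Jaffard} determined its H\"older exponent everywhere; see also \cite{BVi,Pastor}.

Writing $e(t)=e^{2i\pi t}$, we consider here the series
\[
F_{s,y}(x)=\sum_{n=1}^{+\infty}\frac{e(n^2x+ny)}{n^s},\qquad F_s=F_{s,0},
\]
as functions of $x\in\T=\R/\Z$, for fixed $s>1/2$ and $y\in\R$. For $s\le1$ the function $F_s$ is unbounded on every interval, so its regularity has to be measured in the mean, as Calder\'on and Zygmund \cite{CZ} did. We put
\[
\|g\|_{p,H}=\Big(\frac1{2H}\int_{-H}^H|g(h)|^p\,dh\Big)^{1/p},
\]
with the usual change when $p=\infty$.

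\begin{definition}
Let $1\le p\le\infty$, $f\in L^p(\T)$ and $\alpha\in\R$. We write $f\in C^\alpha_p(x)$ if, for some polynomial $P$, one has $\|f(x+\cdot)-P\|_{p,H}=O(H^\alpha)$ as $H\to0$. The $L^p$-exponent and the $L^p$-multifractal spectrum of $f$ are
\[
\alpha^p_f(x)=\sup\{\alpha: f\in C^\alpha_p(x)\},\qquad d^p_f(\alpha)=\dim\{x:\alpha^p_f(x)=\alpha\},
\]
where $\dim$ is the Hausdorff dimension and $\dim\emptyset=-\infty$.
\end{definition}

For $p=\infty$ and $f$ continuous, $\alpha_f^p$ is the H\"older exponent. Let $x$ be irrational, with convergents $a_j/q_j$, and let
\[
h_j=x-\frac{a_j}{q_j},\qquad r_{\odd}(x)=\limsup_{q_j\not\equiv2\ (4)}\frac{\log(1/|h_j|)}{\log q_j}.
\]
Seuret and Ubis \cite{SU} proved, for $1/2<s\le1$, that
\begin{equation}\label{SUformula}
\alpha^2_{F_s}(x)=\frac{s-1+1/r_{\odd}(x)}2
\end{equation}
provided that a certain Diophantine series $\Sigma_s(x)$ is finite. For $s<1$ this series is
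\[
\Sigma_s(x)=\sum_{q_j\not\equiv2\ (4)}q_j^{-s/2}q_{j+1}^{(1-s)/2}.
\]
They deduced that $d^2_{F_s}(\alpha)=4\alpha+2-2s$ for $0\le\alpha\le s/2-1/4$. They conjectured that the same formula holds for the negative exponents down to $(s-1)/2$, and they raised the question of the $L^p$-exponents for $p>2$. We answer both questions, and we do so for every $y$. The following quantities govern the result. Fractions $a/q$ are always irreducible, with $q\ge1$.

\begin{definition}
For $m\in\Z$ let
\[
\theta_m=\theta_m(a/q)=\frac1{\sqrt q}\sum_{b=0}^{q-1}e\Big(\frac{ab^2+mb}q\Big).
\]
Let $\Lambda_q$ be the set of the numbers $m/q$, where $m$ is any integer if $q$ is odd, and $m\equiv q/2 \pmod 2$ if $q$ is even. Given $x,y\in\R$, we set
\[
\beta_q=\operatorname{dist}(y,\Lambda_q),\qquad \Delta(a/q)=\max\big(|x-a/q|,\ \beta_q^2\big),
\]
and, when $x$ is irrational,
\[
r(x,y)=\sup\{\rho:\ \Delta(a/q)\le q^{-\rho}\text{ for infinitely many }a/q\}.
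\]
\end{definition}

Since $\beta_q\le1/q$, the convergents of $x$ show that $2\le r(x,y)\le+\infty$. If $y=0$, then $\beta_q=1/q$ for $q\equiv2\pmod4$ and $\beta_q=0$ otherwise, so that $r(x,0)=r_{\odd}(x)$.

We start with the convergence of $F_s$. Sufficient conditions were given in \cite{RS,SU}, and a necessary one in \cite{SU}. Chamizo, C\'ordoba and Ubis \cite{CCU} found the exact condition for $s=1$. Their method also settles the remaining range.

\begin{theorem}\label{convergence}
Let $1/2<s<1$ and let $x$ be irrational. The series $F_s(x)$ converges if and only if
\begin{equation}\label{proxy}
\sum_{j\ge1}\frac{\theta_0(a_j/q_j)}{\sqrt{q_j}}\,e^{i\pi(1-s)\operatorname{sgn}(h_j)/4}\,|h_j|^{(s-1)/2}
\end{equation}
converges.
\end{theorem}

The condition $\Sigma_s(x)<+\infty$ is the absolute convergence of \eqref{proxy}. Our main result shows that it is not needed for \eqref{SUformula}. We say that the pair $(s,p)$ is \emph{admissible} when
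\[
s>\frac12,\qquad 1\le p\le\infty,\qquad \frac1p>\frac{1-s}2 .
\]
These are exactly the pairs for which $F_s$ is the Fourier series of a function of $L^p(\T)$; see Section \ref{range}.

\begin{theorem}\label{smoothness}
Let $(s,p)$ be admissible, $y\in\R$ and $F=F_{s,y}$. Then $F\in L^p(\T)$ and the following holds.
\begin{enumerate}
\item At every irrational $x$,
\[
\alpha^p_F(x)=\frac{s-1+1/r(x,y)}2 .
\]
More precisely, if $v>0$ and $\alpha=(s-1+v)/2$ is not an integer, then
\[
F\in C^\alpha_p(x)\iff \inf_{a/q}\ q\,\Delta(a/q)^v>0 .
\]
\item At $x=a/q$, the exponent $\alpha^p_F(x)$ equals $(s-1)/2$ if $y\in\Lambda_q$, and $s-1/2$ otherwise.
\end{enumerate}
\end{theorem}

In particular the exponent does not depend on $p$. Let $\sigma\in[2,+\infty]$ be the irrationality exponent of $y$, with the convention that $\sigma=+\infty$ when $y$ is rational.

\begin{theorem}\label{spectrum}
Let $(s,p)$ be admissible and $y\in\R$. For $\frac{s-1}2+\frac1{4\sigma}\le\alpha\le\frac s2-\frac14$ one has
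\[
d^p_{F_{s,y}}(\alpha)=\max\Big(4\alpha+2-2s-\frac1{2\sigma},\ \ 6\alpha+\frac52-3s\Big).
\]
Moreover $d^p_{F_{s,y}}(s-1/2)=0$, and $d^p_{F_{s,y}}(\alpha)=-\infty$ for all other $\alpha$.
\end{theorem}

When $\sigma=+\infty$, the maximum is $4\alpha+2-2s$ on the whole interval $[\frac{s-1}2,\frac s2-\frac14]$. With $y=0$ and $p=2$, this is the conjecture of \cite{SU}. When $2<\sigma<+\infty$, the graph consists of two segments and is not concave.

The linear phase appears naturally in the symmetric series
\[
R_{s,y}(x)=\sum_{n\ne0}\frac{e(n^2x+ny)}{|n|^s}=F_{s,y}(x)+F_{s,-y}(x),
\]
which for $s=2$ describes limit trajectories of polygonal vortex filaments. Oskolkov and Chakhkiev \cite{OC} showed that $R_{2,y}$ has H\"older exponent $3/4$ at $x$ for almost every $(x,y)$. Banica, Eceizabarrena, Nahmod and Vega \cite{BENV} computed the spectrum of $R_{2,y}$ for rational $y$. For irrational $y$ they obtained dimension bounds, left the spectrum open, and suggested that it equals $4\alpha-2$ on $[5/8,3/4]$.

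\begin{theorem}\label{symmetric}
Let $(s,p)$ be admissible and $y\in\R$.
\begin{enumerate}
\item The $L^p$-exponents of $R_{s,y}$ and $F_{s,y}$ agree at almost every point, and at every point where one of them is less than $s/2-1/4$. Hence the two spectra agree for all $\alpha\le s/2-1/4$.
\item The H\"older exponent of $R_{2,y}$ at $x=y+1/2$ is at least $5/4$.
\end{enumerate}
\end{theorem}

So the spectrum of $R_{2,y}$ equals $4\alpha-2$ on $[5/8,3/4]$ only if $y$ is rational or a Liouville number. For almost every $y$ it equals $6\alpha-7/2$ there. By part (2), $R_{2,y}$ is differentiable at an irrational point whenever $y$ is irrational, so the restriction in part (1) cannot be dropped.

\medskip

Section 2 fixes the notations and relates the spaces $C^\alpha_p(x)$ to dyadic pieces of the series. In Section 3 these pieces are estimated by Poisson summation. Theorem \ref{convergence} is proved in Section 4. Section 5 contains the main step, a local $L^p$ bound for the dyadic pieces with no loss in the exponent. It never involves the value $F(x)$, which is why points of divergence can be handled. Theorems \ref{smoothness}, \ref{spectrum} and \ref{symmetric} are proved in Sections 6, 7 and 8.

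\medskip

Two questions are not settled here. We do not determine the spectrum of $R_{s,y}$ above $s/2-1/4$. Also, for irrational $y$ the function $F_{s,y}$ might belong to $L^p$ for some pairs $(s,p)$ that are not admissible, and we say nothing about those.

\section{Notations and first properties}

We write $A\ll B$ for $|A|\le CB$, and $\|t\|$ for the distance from $t$ to $\Z$. We denote by $\W$ the space of $C^\infty$ functions supported in $[1/4,4]$. For $w\in\W$ and real $N\ge1$, let
\[
S^w_N(z)=S^w_{N,y}(z)=\sum_{n\ge1}w(n/N)\,e(n^2z+ny).
\]
In the upper bounds below, the constants depend on $w$ only through bounds for finitely many of its derivatives.

Fix a nonnegative $\eta\in\W$, supported in $[1/2,2]$, such that $\sum_N\eta(t/N)=1$ for $t\ge1$. Here and below, sums over $N$ run over $1,2,4,8,\dots$ With $w_k(t)=t^{2k-s}\eta(t)$ we have, in $L^2(\T)$,
\begin{equation}\label{blocks}
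F_{s,y}=\sum_Nf_N,\qquad f_N=N^{-s}S_N^{w_0},\qquad f_N^{(k)}=(2i\pi)^kN^{2k-s}S_N^{w_k}.
\end{equation}

Expanding the square gives $|\theta_m|^2=\sum e((ad^2+md)/q)$, summed over the classes $d$ modulo $q$ with $q\mid2d$. This is $1$ for $q$ odd and $1+(-1)^{m+q/2}$ for $q$ even. Hence
\begin{equation}\label{gauss}
1\le|\theta_m|\le\sqrt2\ \text{ if } m/q\in\Lambda_q,\qquad \theta_m=0\ \text{ otherwise.}
\end{equation}
Note also that $\theta_{-m}=\theta_m$, and that $\beta_q$ does not change when $y$ is replaced by $-y$.

We shall use twice the following classical fact:
\begin{itemize}
\item[(L)] a parallelogram centered at the origin which contains two linearly independent points of $\Z^2$ contains $O(A)$ points of $\Z^2$, where $A$ is its area.
\end{itemize}

The next two lemmas are versions of the usual Littlewood--Paley criteria for pointwise regularity; compare with the use of wavelets in \cite{Jaffard}.

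\begin{lemma}\label{sufficient}
Let $f=\sum_Ng_N$ in $L^p(\T)$, with $g_N$ smooth. Assume that $g_N^{(k)}(x+h)\ll_kN^{2k-2\alpha}$ for all $k\ge0$ and $|h|\le N^{-2}$, and that
\[
\sum_{N>H^{-1/2}}\|g_N(x+\cdot)\|_{p,H}\ll H^\alpha
\]
for small $H$. Then $\alpha_f^p(x)\ge\alpha$, and $f\in C^\alpha_p(x)$ if $\alpha\notin\Z$.
\end{lemma}

\begin{proof}
The hypotheses persist when $\alpha$ is decreased, so we may assume $\alpha\notin\Z$. Let $K$ be the least nonnegative integer larger than $\alpha$, and $P_N(h)=\sum_{0\le k<K}g_N^{(k)}(x)h^k/k!$. Every $k$ in this sum is less than $\alpha$, so $P=\sum_NP_N$ converges. For $|h|\le H$, Taylor's formula gives
\[
\sum_{N\le H^{-1/2}}|g_N(x+h)-P_N(h)|\ll\sum_{N\le H^{-1/2}}H^KN^{2K-2\alpha}\ll H^\alpha,
\]
while $\sum_{N>H^{-1/2}}|P_N(h)|\ll H^\alpha$. The remaining terms are bounded by hypothesis.
\end{proof}

\begin{lemma}\label{necessary}
Let $f\in L^1(\T)$ have Fourier series $\sum_{n\ge1}c_nn^{-s}e(n^2z)$, and let $T_N(z)=\sum_nc_nw(n/N)e(n^2z)$ with $w\in\W$. If $f\in C^\alpha_1(x)$, then
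\[
T_N(x)\ll N^{s-2\alpha},\qquad \|T_N(x+\cdot)\|_{1,H}\ll N^sH^\alpha\quad(N^{-2}\le H\le1).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the Schwartz function such that $\int\psi(t)e(\xi t)\,dt$ equals $\xi^{s/2}w(\sqrt\xi)$ for $\xi>0$ and $0$ for $\xi\le0$. All its moments vanish. So, with $G=f(x+\cdot)-P$,
\[
T_N(x+h)=N^s\int_\R G(h+tN^{-2})\,\psi(t)\,dt .
\]
By the hypothesis and the periodicity of $f$, there is $B\ge0$ such that $\int_{-T}^T|G|\ll T^{1+\alpha}(1+T)^B$ for all $T>0$. Thus
\[
\int_{|t|\le2^j}|G(tN^{-2})|\,dt\ll N^{-2\alpha}2^{j(1+\alpha+B)}\qquad(j\ge0),
\]
and the first bound follows from the rapid decay of $\psi$. Taking $T=H(1+|t|)$, we get $\|G(\cdot+tN^{-2})\|_{1,H}\ll H^\alpha(1+|t|)^{1+\alpha+B}$, which gives the second one.
\end{proof}

\section{Summation formula for $S_N^w$}

\subsection{Poisson summation}

As in \cite[Section 3]{SU}, we split $n$ into classes modulo $q$ and apply Poisson's formula to each class. This gives
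\begin{equation}\label{poisson}
S^w_N\Big(\frac aq+h\Big)=\frac N{\sqrt q}\sum_{m\in\Z}\theta_m\,I\Big(N^2h,\ N\Big(y-\frac mq\Big)\Big),
\end{equation}
where $I(R,\xi)=\int w(t)e(Rt^2+\xi t)\,dt$.

If $|\xi|\ge16|R|$, then $|2Rt+\xi|\ge|\xi|/2$ on the support of $w$, and integration by parts yields
\begin{equation}\label{decay}
I(R,\xi)\ll_A(1+|\xi|)^{-A}\qquad\text{for every }A>0.
\end{equation}
In all cases $I(R,\xi)\ll(1+|R|)^{-1/2}$, by van der Corput's lemma. Using the latter when $|\xi|\le16(1+|R|)$, and \eqref{decay} otherwise, we obtain
\begin{equation}\label{Ibound}
I(R,\xi)\ll D^{-1/2}\big(1+|\xi|/D\big)^{-2},\qquad D=1+|R|.
\end{equation}

\subsection{Upper bound}

For $q\le N$, let $\MM_{a/q}=\{z:|z-a/q|\le1/(qN)\}$. By Dirichlet's theorem, these arcs cover $\R$. Without its last factor, the following estimate is well known (see \cite{Bourgain}). That factor carries all the dependence on $y$.

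\begin{lemma}\label{weyl}
Let $q\le N$, $z\in\MM_{a/q}$ and $D=1+N^2|z-a/q|$. Then
\[
S_N^w(z)\ll\frac N{\sqrt{qD}}\,\min\Big(1,\frac D{N\beta_q}\Big).
\]
\end{lemma}

\begin{proof}
We have $D\le2N/q$. Hence the numbers $N(y-m/q)/D$ with $\theta_m\ne0$ are $1/2$-separated. By \eqref{gauss}, their moduli are at least $N\beta_q/D$. It remains to insert \eqref{Ibound} in \eqref{poisson}.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{large}
There are constants $L\ge1$ and $\ep_0>0$, depending only on $\eta$, with the following properties.
\begin{enumerate}
\item If $N\ge Lq$ and $N^2\Delta(a/q)\le L^2$, then $|S_N^w(x)|\gg N/\sqrt q$ for some $w$ in a fixed bounded subset of $\W$.
\item If $N\ge q/\ep_0$ and $N^2\Delta(a/q)\le\ep_0^2$, then $|S^\eta_{N,y}(x)+S^\eta_{N,-y}(x)|\gg N/\sqrt q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m_0/q\in\Lambda_q$ with $|y-m_0/q|=\beta_q$. For (1), take
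\[
w(t)=\eta(t)\,e\big(-N^2(x-a/q)t^2-N(y-m_0/q)t\big).
\]
Its derivatives are bounded in terms of $L$. By \eqref{poisson} and \eqref{decay},
\[
S_N^w(x)=S^\eta_{N,m_0/q}(a/q)=\frac N{\sqrt q}\Big(\theta_{m_0}\int\eta+O(q^2/N^2)\Big),
\]
with a constant depending only on $\eta$. Since $|\theta_{m_0}|\ge1$, it suffices to take $L$ large.

For (2), apply \eqref{poisson} to $S^\eta_{N,\pm y}(x)$. In the term $m=\pm m_0$ the integral is $\int\eta+O(\ep_0)$. In the other terms $N|{\pm y}-m/q|\ge N|m\mp m_0|/(2q)$, so by \eqref{Ibound} their integrals add up to $O(\ep_0^2)$. As $\theta_{-m_0}=\theta_{m_0}$, the sum in (2) equals $Nq^{-1/2}(2\theta_{m_0}\int\eta+O(\ep_0))$.
\end{proof}

\section{Proof of the convergence theorem \ref{convergence}}

We follow the argument given in \cite{CCU} for $s=1$. By \cite[Theorem 4.1]{Vaughan}, for $T\ge1$, $h\in\R$ and $\ep>0$,
\[
\sum_{n\le T}e\Big(n^2\Big(\frac aq+h\Big)\Big)=\frac{\theta_0(a/q)}{\sqrt q}\int_0^Te(ht^2)\,dt+O\big(q^{1/2+\ep}(1+T^2|h|)^{1/2}\big).
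\]
Recall that $1/2<|h_j|q_jq_{j+1}<1$. For $a/q=a_j/q_j$, $h=h_j$ and $q_j\le T\le q_{j+1}$, the error is therefore $O(q_j^\ep T^{1/2})$. Fix $\ep<s-1/2$ and let $e_j=q_j^{1/2-s+\ep}$. The sequence $(e_j)$ is summable, because $q_j$ grows at least geometrically. By partial summation,
\begin{equation}\label{piece}
\sum_{q_j<n\le T}\frac{e(n^2x)}{n^s}=\frac{\theta_0(a_j/q_j)}{\sqrt{q_j}}\int_0^T\frac{e(h_jt^2)}{t^s}\,dt+O(e_j)
\end{equation}
for $q_j\le T\le q_{j+1}$. We have added the part $0<t<q_j$ of the integral, which costs $O(q_j^{1/2-s})$. Now
\[
\int_0^{+\infty}\frac{e(ht^2)}{t^s}\,dt=c_s\,e^{i\pi(1-s)\operatorname{sgn}(h)/4}|h|^{(s-1)/2},\qquad c_s=\frac{\Gamma(\frac{1-s}2)}{2(2\pi)^{(1-s)/2}}.
\]
The integral over $[0,T]$ is $O(|h|^{(s-1)/2})$ uniformly in $T$, and the integral over $[T,+\infty)$ is $O(|h|^{-1}T^{-1-s})$. So, if $u_j$ is the general term of \eqref{proxy}, the sum \eqref{piece} is always $O(|u_j|+e_j)$, and it equals $c_su_j+O(e_j)$ when $T=q_{j+1}$.

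If $F_s(x)$ converges, the last equality shows that $\sum u_j$ converges. Conversely, if $\sum u_j$ converges, then the partial sums of $F_s(x)$ converge along $(q_j)$. Since $u_j\to0$, their variation between $q_j$ and $q_{j+1}$ tends to zero, and $F_s(x)$ converges. \qed

\section{Local $L^p$ bounds for the sums $S_N^w$}\label{local}

The norms $\|\cdot\|_{p,H}$ increase with $p$, and for each $s>1/2$ some $p>4$ is admissible. So in this section we take $(s,p)$ admissible with $p>4$. We fix $\gamma$ such that
\[
1-2/p<\gamma<\min(s,1)\ \text{ if }p<\infty,\qquad \gamma=1\ \text{ if }p=\infty .
\]
In both cases $1/2<\gamma<s$. We begin with the arcs of large denominator, for which no hypothesis on $x$ is needed.

\begin{lemma}\label{minor}
Let $0<H\le1$ and $N\ge M\ge H^{-1/2}$. Let $U$ be the union of the arcs $\MM_{a/q}$ with $M\le q\le N$. For every $x$,
\[
\|(S_N^w\mathbf 1_U)(x+\cdot)\|_{p,H}\ll M^{1/2}(N/M)^\gamma .
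\]
\end{lemma}

\begin{proof}
For $p=\infty$ this is contained in Lemma \ref{weyl}. For $p<\infty$, the same lemma gives
\[
\int_{\MM_{a/q}}|S_N^w|^p\ll N^pq^{-p/2}\int_\R\frac{dh}{(1+N^2|h|)^{p/2}}\ll N^{p-2}q^{-p/2}.
\]
If such an arc meets $[x-H,x+H]$, then $|x-a/q|\le H+M^{-2}\le2H$. The fractions with $Q\le q<2Q$ are $(2Q)^{-2}$-separated, so for $Q\ge M$ only $O(Q^2H)$ of them occur. As $p>4$, the $p$-th power of the norm is
\[
\ll N^{p-2}\sum_{k\ge0}(2^kM)^{2-p/2}\ll M^{p/2}(N/M)^{p-2}.\qedhere
\]
\end{proof}

For $v\ge0$, we say that $x$ satisfies $(D_v)$ if
\[
q^{-1}\ll\Delta(a/q)^v\qquad\text{for all fractions }a/q.
\]
Every real number satisfies $(D_0)$, with $0^0=1$. An irrational $x$ satisfies $(D_v)$ if $v<1/r(x,y)$, and does not if $v>1/r(x,y)$.

\begin{proposition}\label{key}
Let $x\in\R$ satisfy $(D_v)$, where $0\le v\le1/2$. For all $N\ge1$ and $h\in\R$,
\begin{equation}\label{point}
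S_N^w(x+h)\ll N^{1-v}+N|h|^{v/2}.
\end{equation}
Moreover, if $0<H\le1$ and $N\ge M=H^{-1/2}$, then
\begin{equation}\label{mean}
\|S_N^w(x+\cdot)\|_{p,H}\ll M^{1-v}(N/M)^\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Let $z=x+h\in\MM_{a/q}$ and $D=1+N^2|z-a/q|$. Since $|z-a/q|\le(D/N)^2$, condition $(D_v)$ implies
\[
q^{-1/2}\ll|x-a/q|^{v/2}+\beta_q^v\ll|h|^{v/2}+(D/N)^v+\beta_q^v .
\]
Also $\beta_q^v\min(1,D/(N\beta_q))\le(D/N)^v$. Lemma \ref{weyl} thus gives
\begin{equation}\label{star}
S_N^w(x+h)\ll|h|^{v/2}ND^{-1/2}+N^{1-v}D^{v-1/2},
\end{equation}
and \eqref{point} follows because $D\ge1$.

We turn to \eqref{mean}. The arcs with $q\ge M$ are handled by Lemma \ref{minor}, since $1/2\le1-v$. If $q<M$ and $\MM_{a/q}$ meets $[x-H,x+H]$, then $|qx-a|\le qH+1/N\le2/M$. So $(q,a)$ lies in a parallelogram of area $8$, and by (L) there are only $O(1)$ such fractions. It is therefore enough to bound the norm of the right-hand side of \eqref{star} for one of them.

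If $0\le\kappa<1/p$, or if $\kappa=0$, then
\[
\|D^{-\kappa}\|_{p,H}\ll_\kappa(N^2H)^{-\kappa}=(N/M)^{-2\kappa},
\]
wherever $a/q$ lies. For the first term of \eqref{star}, take $\kappa=(1-\gamma)/2$. As $D^{-1/2}\le D^{-\kappa}$, its norm is
\[
\ll M^{-v}N(N/M)^{\gamma-1}=M^{1-v}(N/M)^\gamma .
\]
For the second term, take $\kappa=\max(0,(1-v-\gamma)/2)$. Since $v\le1/2<\gamma$, we have $\kappa\le1/2-v$. Its norm is then
\[
\ll N^{1-v}(N/M)^{-2\kappa}=M^{1-v}(N/M)^{1-v-2\kappa}\le M^{1-v}(N/M)^\gamma .\qedhere
\]
\end{proof}

Near a rational point with $\beta_q>0$ the sums are much smaller.

\begin{proposition}\label{rational}
Let $x=a/q$ with $\beta_q>0$, and $c=\beta_q/16$. With constants depending on $x$ and $y$, one has
\begin{enumerate}
\item $S_N^w(x+h)\ll_AN^{-A}$ for every $A>0$, if $|h|\le c/N$;
\item $\|S_N^w(x+\cdot)\|_{p,H}\ll M^{1/2}(N/M)^\gamma$, if $0<H\le c^2$ and $N\ge M=c/H$.
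\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), \eqref{decay} applies to all the nonzero terms of \eqref{poisson}.

In case (2) we have $M\ge H^{-1/2}$ and $N\ge1/c\ge16q$. If an arc $\MM_{a'/q'}$ with $a'/q'\ne x$ meets $[x-H,x+H]$, then
\[
\frac1{qq'}\le H+\frac1{q'N}\le H+\frac1{2qq'},
\]
so $q'\ge1/(2qH)\ge M$. These arcs are handled by Lemma \ref{minor}. On $\MM_{a/q}$ itself, Lemma \ref{weyl} gives $S_N^w\ll ND^{-1/2}(D/(N\beta_q))^{1/2}\ll N^{1/2}$, which is enough since $\gamma>1/2$.
\end{proof}

\section{Proof of Theorem \ref{smoothness}}

\subsection{Lower bound for the $L^p$-exponent}\label{lower}

We may assume $p>4$. By \eqref{mean} with $v=0$ and $H=1$, we have $\|f_N\|_{L^p(\T)}\ll N^{\gamma-s}$. Hence the series \eqref{blocks} converges in $L^p(\T)$.

Let $x\in\R$ satisfy $(D_v)$ with $0\le v\le1/2$, and let $\alpha=(s-1+v)/2$. By \eqref{blocks} and \eqref{point}, $f_N^{(k)}(x+h)\ll N^{2k-2\alpha}$ for $|h|\le N^{-2}$. By \eqref{mean}, with $M=H^{-1/2}$,
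\[
\sum_{N>M}\|f_N(x+\cdot)\|_{p,H}\ll\sum_{N>M}N^{-s}M^{1-v}(N/M)^\gamma\ll M^{1-v-s}=H^\alpha .
\]
Lemma \ref{sufficient} shows that $\alpha_F^p(x)\ge\alpha$, and that $F\in C_p^\alpha(x)$ if $\alpha\notin\Z$. Since an irrational number never satisfies $(D_v)$ with $v>1/2$, this proves the implication $\Leftarrow$ and the inequality $\ge$ in part (1). With $v=0$, it also gives $\alpha_F^p(x)\ge(s-1)/2$ at every point.

Now let $x=a/q$ with $y\notin\Lambda_q$, and $M=c/H$. By Proposition \ref{rational}, all the derivatives of $f_N$ are $O(N^{-A})$ on $|h|\le N^{-2}$, and
\[
\sum_{N>H^{-1/2}}\|f_N(x+\cdot)\|_{p,H}\ll\sum_{H^{-1/2}<N\le M}N^{-A}+\sum_{N>M}N^{-s}M^{1/2}(N/M)^\gamma\ll H^{s-1/2}
\]
for $A$ large. So $\alpha_F^p(x)\ge s-1/2$.

\subsection{Upper bound for the $L^p$-exponent}\label{upper}

As $C_p^\alpha(x)\subset C_1^\alpha(x)$, we may take $p=1$. Suppose that $F\in C_1^\alpha(x)$, with $\alpha=(s-1+v)/2$ and $v>0$. Lemmas \ref{necessary} and \ref{large}(1) give $N/\sqrt q\ll N^{1-v}$, that is,
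\begin{equation}\label{test}
N^{2v}\ll q\qquad\text{whenever }N\ge Lq\text{ and }N^2\Delta(a/q)\le L^2 .
\end{equation}

If $x=a/q$ and $y\in\Lambda_q$, then $\Delta(a/q)=0$, and \eqref{test} fails for large $N$. So $\alpha_F^1(x)\le(s-1)/2$ at these points.

If $x$ is irrational and $\Delta(a/q)\le q^{-2}$, we take $N=L\Delta(a/q)^{-1/2}$ and obtain $q^{-1}\ll\Delta(a/q)^v$. Applied to the convergents of $x$, this forces $v\le1/2$. The same inequality is then trivial for the fractions with $\Delta(a/q)>q^{-2}$. Thus $(D_v)$ holds, and $v\le1/r(x,y)$. This completes the proof of part (1).

Finally, let $x=a/q$ with $y\notin\Lambda_q$. Take $N$ large and $H=1/N$. We use Ingham's inequality \cite{Ingham}: if the real numbers $\lambda_n$ are $N$-separated, then $\|\sum b_ne(\lambda_n\cdot)\|_{2,1/N}^2\gg\sum|b_n|^2$. The squares of the integers $n\ge N/2$ are $N$-separated, so
\[
\|S_N^\eta(x+\cdot)\|_{2,H}\gg N^{1/2}.
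\]
On the other hand, Proposition \ref{rational}(2), with $M=cN$, gives $\|S_N^\eta(x+\cdot)\|_{p',H}\ll N^{1/2}$ for some $p'>4$. By H\"older's inequality, $\|S_N^\eta(x+\cdot)\|_{1,H}\gg N^{1/2}$. If $F\in C_1^\alpha(x)$, Lemma \ref{necessary} now yields $N^{1/2}\ll N^{s-\alpha}$, so $\alpha\le s-1/2$. \qed

\subsection{The range of $(s,p)$}\label{range}

Let $y=0$ and $s\in\R$, and suppose that $F_s$ is the Fourier series of a function of $L^p(\T)$. We check that $(s,p)$ is admissible. If $p=\infty$, the Fej\'er means at $0$ are bounded, so $s>1$.

Let $p<\infty$. Then $\|f_N\|_{L^p}\to0$, because $f_N$ is the convolution of $F_s$ with kernels which are bounded in $L^1$ and eventually annihilate any given trigonometric polynomial. Since $|f_N(h)|\gg N^{1-s}$ for $|h|\le N^{-2}/100$, we get $1-s-2/p<0$. Next, Lemma \ref{weyl} gives $\int_\T|S_N^{w_0}|^3\ll\sum_{q\le N}Nq^{-1/2}\ll N^{3/2}$, while $\int_\T|S_N^{w_0}|^2\gg N$. By H\"older's inequality $\|f_N\|_{L^1}\gg N^{1/2-s}$, so $s>1/2$.

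\section{Proof of Theorem \ref{spectrum}}

The rational points with $y\in\Lambda_q$ exist only when $y$ is rational, and they have exponent $(s-1)/2$. The other rational points have exponent $s-1/2$, and there are some, since $\Lambda_1\cap\Lambda_2=\emptyset$. For finite $\rho$ with $2\le\rho\le2\sigma$, let
\[
\nu(\rho)=\max\Big(2-\frac\rho2,\ 1-\frac\rho{2\sigma}\Big),\qquad
\delta(\rho)=\frac{1+\nu(\rho)}\rho=\max\Big(\frac3\rho-\frac12,\ \frac2\rho-\frac1{2\sigma}\Big).
\]
Then $\nu\ge0$, and $\delta$ is continuous and strictly decreasing, with $\delta(2)=1$. We put $\delta(+\infty)=0$ when $\sigma=+\infty$. By Theorem \ref{smoothness} and the substitution $1/\rho=2\alpha+1-s$, it is enough to prove that $r(x,y)\le2\sigma$ for all irrational $x$, and that
\begin{equation}\label{dimension}
\dim\{x:r(x,y)=\rho\}=\delta(\rho)\qquad(2\le\rho\le2\sigma).
\end{equation}

\subsection{Counting the denominators}

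Let $\QQ_\rho=\{q\ge1:\beta_q\le q^{-\rho/2}\}$. Since $\frac1q\Z\subset\Lambda_{4q}$, we have
\begin{equation}\label{four}
\|qy\|/q\le\beta_q,\qquad\beta_{4q}\le\|qy\|/q .
\end{equation}
By the first inequality, $\QQ_\rho$ is finite for $\rho>2\sigma$. Hence $r(x,y)\le2\sigma$.

\begin{lemma}\label{count}
Let $\rho$ be finite with $2<\rho\le2\sigma$, let $\nu=\nu(\rho)$ and $0<\ep<\rho-2$. Then
\[
\sum_{q\in\QQ_\rho}q^{-\nu-\ep}<+\infty,\qquad\sum_{q\in\QQ_{\rho-\ep}}q^{-\nu+\ep}=+\infty .
\]
\end{lemma}

\begin{proof}
Put $\tau=\rho/2$. The first claim is trivial if $\sigma=+\infty$, since then $\nu=1$. Let $\sigma<\sigma'<+\infty$. Each $q\in\QQ_\rho\cap[Q,2Q]$ gives a point $(q,m)\in\Z^2$ with $|y-m/q|\le Q^{-\tau}$. These points lie in a parallelogram of area $O(Q^{2-\tau})$ centered at the origin. If two of them are independent, their number is $O(Q^{2-\tau})$ by (L). Otherwise all the $m/q$ equal one irreducible fraction $m_0/q_0$. Then $q_0^{-\sigma'}\ll|y-m_0/q_0|\le Q^{-\tau}$, and their number is at most $2Q/q_0\ll Q^{1-\tau/\sigma'}$. The first claim follows by taking $\sigma'$ close to $\sigma$.

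For the second claim, let $\tau'=\tau-\ep/4$, so that $1<\tau'<\sigma$, and let
\[
\mathcal A=\{q\ge1:\|qy\|\le q^{1-\tau'}\}.
\]
By \eqref{four}, $4q\in\QQ_{\rho-\ep}$ for all large $q\in\mathcal A$. So it suffices to find $\nu'>\max(0,\nu-\ep)$ such that $\mathcal A$ has $\gg Q^{\nu'}$ elements up to $Q$, for arbitrarily large $Q$.

If $\nu=2-\tau$, take $\nu'=2-\tau'$. By the pigeonhole principle, some arc of $\T$ of length $Q^{1-\tau'}$ contains $qy$ for $\gg Q^{\nu'}$ integers $q\le Q$. Their positive differences belong to $\mathcal A$.

If $\nu=1-\tau/\sigma$, choose $\sigma'\in(\tau',\sigma)$ such that $\nu'=1-\tau'/\sigma'>\nu-\ep$. There are arbitrarily large $q_0$ with $\|q_0y\|/q_0\le q_0^{-\sigma'}$. All the multiples of $q_0$ up to $Q=q_0^{\sigma'/\tau'}$ belong to $\mathcal A$, and there are $\lfloor Q^{\nu'}\rfloor$ of them.
\end{proof}

\subsection{Upper bound for the dimension}

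Let $2<\rho\le2\sigma$ be finite. If $x\in[0,1]$ and $r(x,y)>\rho$, then $|x-a/q|\le q^{-\rho}$ for infinitely many fractions with $q\in\QQ_\rho$. By Lemma \ref{count}, $\sum_{q\in\QQ_\rho}q^{1-\rho d}$ converges for $d>\delta(\rho)$. Hence $\dim\{r>\rho\}\le\delta(\rho)$, and by continuity
\begin{equation}\label{dimup}
\dim\{x:r(x,y)\ge\rho\}\le\delta(\rho)\qquad(2\le\rho\le2\sigma).
\end{equation}
In particular $r(x,y)=2$ almost everywhere, which is \eqref{dimension} for $\rho=2$.

\subsection{Lower bound for the dimension}

Dimensions of sets defined by restricted denominators go back to Borosh and Fraenkel \cite{BF}. To reach the exact level sets we need Hausdorff measures. As in \cite{BENV}, we use the Duffin--Schaeffer conjecture, proved by Koukoulopoulos and Maynard \cite{KM}, together with the mass transference principle of Beresnevich and Velani \cite{BV}. They give the following statement, where $\varphi$ is Euler's function.
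\begin{itemize}
\item[(DS)] Let $0<d\le1$, and let $\psi:\N\to[0,+\infty)$ tend to $0$ and satisfy $\sum_q\varphi(q)\psi(q)^d=+\infty$. Let $E(\psi)$ be the set of $x\in[0,1]$ such that $|x-a/q|<\psi(q)$ for infinitely many irreducible $a/q$. Then $\mathcal H^d(E(\psi))=\mathcal H^d([0,1])$.
\end{itemize}

Let $2<\rho\le2\sigma$ be finite, $\nu=\nu(\rho)$ and $d=\delta(\rho)\in(0,1)$. By Lemma \ref{count}, for all large $k$ we can choose finite sets $A_k\subset\QQ_{\rho-1/k}$ with
\[
\max A_k<\min A_{k+1},\qquad\sum_{q\in A_k}q^{-\nu+1/k}\ge1 .
\]
Put $\psi(q)=(q^{-\nu+1/k}/\varphi(q))^{1/d}$ for $q\in A_k$, and $\psi(q)=0$ for all other $q$. By (DS), $\mathcal H^d(E(\psi))=+\infty$. On the support of $\psi$ we have $\psi(q)=q^{-\rho+o(1)}$ and $\beta_q^2\le q^{-\rho+o(1)}$. So $r(x,y)\ge\rho$ at every irrational point of $E(\psi)$.

By \eqref{dimup}, the set $\{r>\rho\}$ is empty or a countable union of sets of dimension less than $d$, hence it is $\mathcal H^d$-null. Therefore $\mathcal H^d(\{r=\rho\})=+\infty$, and \eqref{dimension} follows.

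It remains to see that $\{r=+\infty\}$ is not empty when $\sigma=+\infty$. In that case each $\QQ_k$ is infinite, by Lemma \ref{count}. So the union of the intervals $(a/q-q^{-k},a/q+q^{-k})$, over $q\in\QQ_k$ with $q\ge k$ and $a$ prime to $q$, is open and dense. By Baire's theorem some irrational $x$ belongs to all these sets, and then $r(x,y)=+\infty$. \qed

\section{Proof of Theorem \ref{symmetric}}

\subsection{Comparison of the exponents: item (1)}

Write $F=F_{s,y}$ and $R=R_{s,y}$. By Theorem \ref{smoothness}, $F_{s,y}$ and $F_{s,-y}$ have the same exponents, so $\alpha_R^p\ge\alpha_F^p$ everywhere.

Suppose that $R\in C_1^\alpha(x)$, with $\alpha=(s-1+v)/2$ and $v>0$. We argue as in Section \ref{upper}, with part (2) of Lemma \ref{large} instead of part (1). We find that $\Delta(a/q)$ never vanishes and, taking $N=\ep_0\Delta(a/q)^{-1/2}$, that
\begin{equation}\label{testR}
q^{-1}\ll\Delta(a/q)^v\qquad\text{whenever }\Delta(a/q)\le\ep_0^4q^{-2}.
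\end{equation}
If $\alpha_F^p(x)<s/2-1/4$, then either $\Delta(a/q)=0$ for some fraction, or $x$ is irrational and $r(x,y)>2$. In the second case \eqref{testR} gives $v\le1/r(x,y)$. In both cases $\alpha_R^p(x)=\alpha_F^p(x)$.

By \eqref{four}, the integers $q$ with $\beta_q\le\ep_0^2/q$ have positive lower density. Since $\varphi(q)\gg q/\log\log q$ for large $q$, the sum of $\varphi(q)/q^2$ over these integers diverges. By (DS) with $d=1$, for almost every $x$ there are infinitely many fractions with $\Delta(a/q)\le\ep_0^4q^{-2}$. Then \eqref{testR} forces $v\le1/2$. So $\alpha_R^p(x)\le s/2-1/4=\alpha_F^p(x)$ almost everywhere. \qed

\subsection{A point of differentiability: item (2)}

Let $s=2$ and $x=y+1/2$. The distance from $a/q-1/2$ to $\Lambda_q$ is $1/(2q)$ if $q$ is odd and $1/q$ if $q$ is even. Hence $\beta_q+|x-a/q|\ge1/(2q)$, and $\Delta(a/q)\ge1/(16q^2)$. So $x$ satisfies $(D_{1/2})$, both for $y$ and for $-y$.

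We use the symmetry which gives the classical zero of Jacobi's theta function. The numbers $c_n=e(n^2x+ny)=(-1)^ne((n^2+n)x)$ satisfy $c_{-1-n}=-c_n$. Thus, for every even function $g$ with compact support,
\[
\sum_{n\in\Z}c_ng(n)=\frac12\sum_{n\in\Z}c_n\big(g(n)-g(n+1)\big).
\]
Let $T_N^w=S_{N,y}^w+S_{N,-y}^w$, where $w$ is one of the $w_k$, and take $g(t)=w(|t|/N)e(ht^2)$. We obtain
\[
T_N^w(x+h)=\frac12\sum_{n\in\Z}V(n/N)\,e\big(n^2(x+h)+ny\big),
\]
where $V(t)=w(|t|)-w(|t+1/N|)\,e(h(2Nt+1))$. If $N\ge4$ and $N|h|\le1$, then $V$ is supported in $1/4\le|t|\le4$, and $V$ and each of its derivatives are $O(N^{-1}+N|h|)$. Applying \eqref{point} to the positive and to the negative $n$, we get
\[
T_N^w(x+h)\ll\min\big(1,\ N^{-1}+N|h|\big)\,\big(N^{1/2}+N|h|^{1/4}\big).
\]
When $N<4$ or $N|h|>1$, this bound is just \eqref{point}.

Now $R_{2,y}=\sum_Ng_N$ with $g_N=N^{-2}T_N^{w_0}$. The last bound gives $g_N^{(k)}(x+h)\ll N^{2k-5/2}$ for $|h|\le N^{-2}$, and
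\[
\sum_{N>H^{-1/2}}\|g_N(x+\cdot)\|_{\infty,H}\ll\sum_{N\le1/H}H^{5/4}+\sum_{N>1/H}\frac{H^{1/4}}N\ll H^{5/4}\log\frac1H .
\]
Lemma \ref{sufficient} applies with $p=\infty$ and any $\alpha<5/4$. \qed

\end{document}
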